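\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}

\title{Hamiltonian Operators and Lattice Models with Arbitrary Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\vx}[1]{\mathtt{#1}}

\begin{document}

\begin{abstract}
We determine which Hamiltonian operators on $q$-Fock space are row transfer matrices of lattice models, with no restriction on the finite set of horizontal spins or on the admissible vertices. The operator $\exp(\sum_k s_kJ_k)$ is a transfer matrix exactly when $\exp(\sum_k s_kz^k)$ is a rational function. We compute the least possible number of spins from the zeros and poles of this function, and show that the periodic model attaining it is unique up to gauge. These results hold for every rank, every Drinfeld twist, and every nonzero $q$. Hardt's free fermion and generalized free fermion criteria are the case of the fewest spins.

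We then explain the link with the Yang-Baxter equation. Any two minimal models have an $R$-matrix. Conversely, if $q^2\ne1$, a path model that has a nondegenerate $R$-matrix with a single generalized free fermionic row must match a Hamiltonian. Finally, we introduce two sequences of column parameters, which extends the transfer matrix theorem of Bump, Hardt, and Scrimshaw to $q$-Fock space.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares two ways of moving particles along a line: by a row of a lattice model, and by a Hamiltonian operator from a Heisenberg algebra. Our Heisenberg algebra acts on the $q$-Fock space of Kashiwara, Miwa, and Stern \cite{KMS} for $U_q(\widehat{\mathfrak{sl}}_n)$, or on one of its Drinfeld twists \cite{BBBG-vertex}. The case $n=1$ is classical Fock space. Throughout, $q$ is any nonzero complex number and $v=q^2$.

The current operator $J_k$ moves a particle $kn$ steps to the left. We index a Hamiltonian operator by a power series, which we call its \emph{symbol}:
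\[
T_h=\exp\Big(\sum_{k\ge1}s_kJ_k\Big),\hspace{20pt} h(z)=\exp\Big(\sum_{k\ge1}s_kz^k\Big).
\]
In our lattice models, a vertical edge is either empty or occupied. The horizontal edges take spins in an arbitrary finite set, and the Boltzmann weights are arbitrary and may depend on the column. A row \emph{matches} $T_h$ if its partition function with bottom boundary $\lambda$ and top boundary $\mu$ is $\langle\mu|T_h|\lambda\rangle$ for all strict partitions $\lambda,\mu$. Several rows can be regarded as one row with a larger spin set.

Examples of matching for $n=1$ appear in work of Zinn-Justin \cite{ZJ} and Brubaker and Schultz \cite{BS}. Brubaker, Buciumas, Bump, and Gustafsson showed that metaplectic ice matches a Hamiltonian on $q$-Fock space \cite{BBBG-vertex}, and later extended this to all twists \cite{BBBG-duality}. Hardt \cite{Hardt} asked in general when a lattice model matches a Hamiltonian, and answered the question for two families. A six-vertex model does so exactly when it is free fermionic, and a six-vertex model with charge, which has $n+1$ horizontal spins, does so exactly when it satisfies a generalized free fermion condition \cite[Theorems 1.1 and 1.4]{Hardt}. Larger models are known whose partition functions are LLT polynomials and their supersymmetric versions \cite{ABW,CGKM,CFYZZ,GK}.

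We answer the question for all rows at once. A rational symbol can be written as
\begin{equation}\label{symbol}
h(z)=\prod_{i=1}^N\frac{1-y_iz}{1-x_iz},\hspace{20pt} x_i\ne y_j\text{ for all }i,j,
\end{equation}
where some $x_i$ or some $y_i$ may be zero. The multisets $\{x_i\}$ and $\{y_i\}$ are unique. Let $\kappa(x,y)$ be the least $j\in[0,n-1]$ with $y=v^jx$, and let $\kappa(x,y)=n$ if there is no such $j$. Set
\[
D_\kappa=\sum_{j=0}^{\kappa}\binom nj,\hspace{20pt} D(h)=\min_{\sigma\in S_N}\prod_{i=1}^ND_{\kappa(x_i,y_{\sigma(i)})}.
\]

\begin{theorem}[Theorem \ref{dimension-theorem}, and Propositions \ref{hankel-prop} and \ref{weights-prop}]\label{main-classification}
\leavevmode
\begin{enumerate}
\item[(a)] Some row matches $T_h$ if and only if $h$ is rational.
\item[(b)] In this case, the least number of horizontal spins in such a row is $D(h)$.
\item[(c)] Up to gauge equivalence, exactly one row with $D(h)$ spins and $n$-periodic weights matches $T_h$. It is a stack of $N$ rows with the weights in Table \ref{weights-table}.
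\end{enumerate}
\end{theorem}

We call the row in (c) the \emph{minimal row} of $h$. For $h\ne1$ we have $D(h)\ge n+1$, and Hardt's criteria describe the case of equality (Corollary \ref{charged-corollary}). In general the pairing of zeros with poles matters. For example, let $n=3$, let $v$ be generic, and take $(x_1,x_2)=(1,v)$ and $(y_1,y_2)=(v^2,v^3)$. The two pairings give $49$ and $32$ spins, and the theorem says that no model of any kind has fewer than $32$.

The existence statement in (a) is essentially contained in \cite{ABW,CFYZZ,GK}, and we give a short new proof. Our contribution to Theorem \ref{main-classification} is the converse, the exact number of spins, and uniqueness. The reduction to a rank computation is the standard Hankel matrix argument for weighted automata \cite[Chapter 2]{BR}. The optimal pairing turns out to be the greedy one used in Tarasov's classification of irreducible modules for the Yangian of $\mathfrak{gl}_2$ \cite[\S3.3]{Molev}. Rational functions also classify highest weight modules for quantum affine superalgebras and their Borel subalgebras (see \cite{Zhang}). Our proof uses only the wedge relations, which is why it also applies at roots of unity.

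Hardt observed that the generalized free fermion condition also governs the solvability of charged models. He left open why this happens, and whether it happens more generally. Our second result addresses both questions. A \emph{path row} is one in which each horizontal spin carries some number of conserved paths; the precise definition is in Section \ref{models-section}.

\begin{theorem}[Theorems \ref{YBE-theorem} and \ref{converse-theorem}]\label{main-solvability}
\leavevmode
\begin{enumerate}
\item[(a)] The minimal rows of any two rational symbols $h,h'$ satisfy the Yang-Baxter equation with a nonzero $R$-matrix. If $D(hh')=D(h)D(h')$, the $R$-matrix can be taken to be invertible.
\item[(b)] Suppose that $v\ne1$ or $n=1$. A path row with arbitrary column-dependent weights matches a Hamiltonian if and only if its transfer matrix commutes with a single Hamiltonian having $s_1\ne0$. Equivalently, some path row with the same partition functions has a nondegenerate $R$-matrix with a row from Table \ref{weights-table}.
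\end{enumerate}
\end{theorem}

The hypothesis in (b) cannot be dropped (Remark \ref{sharp-remark}). Viewing an $R$-matrix as a gauge transformation between two stacks of rows is familiar from tensor networks (see \cite{VWV}). What makes that idea work here is that Theorem \ref{main-classification} tells us when a stack is minimal. The proof of (b) separates one particle from the others, in the spirit of the classical argument for factorized scattering \cite{Parke}. For nearest-neighbor spin chains, a different theorem that deduces solvability from one conservation law appears in \cite{SSI}.

Bump, Hardt, and Scrimshaw \cite{BHS} matched Naprienko's six-vertex model \cite{Naprienko}, which has two sequences of column parameters, with deformed Hamiltonians on classical Fock space. They suggested that column parameters might also be introduced in the setting of \cite{BBBG-vertex}. We do this by using their shifted powers to deform the basis of $q$-Fock space.

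\begin{theorem}[Theorem \ref{column-theorem}]\label{main-columns}
Let $\alpha_0,\alpha_1,\ldots$ be complex numbers and let $\beta_0,\beta_1,\ldots$ be formal variables, one pair for each block of $n$ columns. Parts (a) and (b) of Theorem \ref{main-classification} hold in the $(\alpha,\beta)$-deformed basis, with each block treated as one column. When $D(hh')=D(h)D(h')$, one invertible $R$-matrix solves the Yang-Baxter equation for all values of the column parameters.
\end{theorem}

We treat only the currents $J_k$ with $k>0$ in our Hamiltonians, and we prove Theorem \ref{main-solvability}(b) only in the undeformed basis. We do not address Heisenberg representations other than these Fock spaces.

Section \ref{fock-section} reviews $q$-Fock space. Section \ref{models-section} defines our lattice models and reduces Theorem \ref{main-classification} to a dimension formula, which is proved in Section \ref{proof-section}. Section \ref{LLT-section} gives the explicit weights and the consequences for charged models and LLT polynomials. Section \ref{solvability-section} proves Theorem \ref{main-solvability}, and Section \ref{column-section} proves Theorem \ref{main-columns}.

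\section{Fock Space and Hamiltonian Operators}\label{fock-section}

\subsection{The wedge algebra}

A \emph{twist} is a family of numbers $g(l,m)$, defined for $l\not\equiv m\bmod n$ and depending only on the residues of $l$ and $m$, such that $g(l,m)g(m,l)=v$. The untwisted case is $g(l,m)=-q$. The twist is \emph{shift invariant} if $g(l,m)$ depends only on $l-m$.

Let $A$ be the algebra with generators $u_k$, $k\in\Z$, and the following relations for $l\le m$. We omit the symbol $\wedge$. If $l\equiv m\bmod n$, then $u_lu_m=-u_mu_l$. Otherwise,
\begin{equation}\label{wedge}
u_lu_m=g\,u_mu_l+(v-1)\big(u_{m-i}u_{l+i}+g\,u_{m-n}u_{l+n}+v\,u_{m-n-i}u_{l+n+i}+vg\,u_{m-2n}u_{l+2n}+\cdots\big).
\end{equation}
Here $g=g(l,m)$, $0<i<n$ is the residue of $m-l$, and a term is kept only if its first index exceeds its second. In particular, $u_lu_m=g(l,m)u_mu_l$ when $0<m-l<n$.

For a finite set $\lambda=\{\lambda_1>\cdots>\lambda_\ell\}\subset\Z$, let $u_\lambda=u_{\lambda_1}\cdots u_{\lambda_\ell}$. It has \emph{length} $\ell$ and \emph{degree} $|\lambda|=\sum\lambda_i$, and $A$ is graded by both. Strict partitions are the finite subsets of $\Z_{\ge0}$. We need two known facts.

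\begin{proposition}[\cite{KMS,BBBG-vertex}]\label{KMS-prop}
The $u_\lambda$ form a basis of $A$. For each integer $k\ne0$, there is a derivation $J_k$ of $A$ with $J_ku_j=u_{j-kn}$.
\end{proposition}

These are usually stated for generic $q$. They specialize to every $q\ne0$, because the untwisted straightening rules have coefficients in $\Z[q]$. They pass to every twist, because twisting rescales the product by a bicharacter of the grading by residues.

Let $A_{\ge k}$ and $A_{<k}$ be the subalgebras generated by the $u_j$ with $j\ge k$ and with $j<k$. By (\ref{wedge}), each is spanned by the $u_\lambda$ that it contains.

In Fock space, a strict partition $\lambda$ gives the vector $|\lambda\rangle=u_\lambda u_{-1}u_{-2}\cdots$. The vector $|\emptyset\rangle$ is killed by $u_k$ for $k<0$ and by $J_k$ for $k>0$. So the span of the $|\lambda\rangle$ is the left $A$-module
\[
\F=A\Big/\sum_{k<0}Au_k,
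\]
with the induced action of $J_k$ for $k>0$. This is the only part of Fock space that we use.

\subsection{Hamiltonians as automorphisms}

Define operators on the span of the generators by
\[
zu_k=u_{k-n},\hspace{20pt} w=z^{-1}.
\]
Let $\hA$ be the algebra of formal sums $\sum c_\lambda u_\lambda$ whose lengths and degrees are bounded above and which have finitely many terms of each degree. Define $\hA_{<k}$ in the same way.

On products of $\ell$ generators, $J_k$ acts as $z_1^k+\cdots+z_\ell^k$, where $z_i$ is $z$ acting on the $i$th factor. These power sums generate the ring of symmetric Laurent polynomials, so every symmetric Laurent polynomial acts on the length $\ell$ part of $A$. Apply this to the homogeneous components of $f(z_1)\cdots f(z_\ell)$. It follows that for each nonzero $f\in\C((z))$ there is an automorphism
\[
\gamma_f:\hA\to\hA,\hspace{20pt}\gamma_f(u_k)=f(z)u_k,\hspace{20pt}\gamma_f\gamma_{f'}=\gamma_{ff'}.
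\]
For instance, $\gamma_w$ adds $n$ to every index. For a symbol $h$, we have $\gamma_h=\exp(\sum s_kJ_k)$, and this automorphism preserves each $\hA_{<k}$. Thus $\langle\mu|T_h|\lambda\rangle$ is the coefficient of $u_\mu$ in $\gamma_h(u_\lambda)$.

\section{Lattice models with arbitrary spins}\label{models-section}

\subsection{Rows}

A \emph{row} $L$ consists of a finite set $\Sigma$ of horizontal spins, a distinguished spin $+\in\Sigma$, and matrices
\[
L_k(\epsilon,\delta)\in\operatorname{End}(\C^\Sigma),\hspace{20pt} k\ge0,\quad\epsilon,\delta\in\{0,1\}.
\]
Columns are numbered $0,\ldots,M$ from left to right. The $(s',s)$ entry of $L_k(\epsilon,\delta)$ is the Boltzmann weight of the vertex in column $k$ with $s'$ on the left, $s$ on the right, $\epsilon$ below, and $\delta$ above. Given $\lambda,\mu\subset[0,M]$, let $\epsilon_k$ and $\delta_k$ be their indicator functions. The partition function is
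\[
Z_{\lambda/\mu}=\langle+|L_0(\epsilon_0,\delta_0)\cdots L_M(\epsilon_M,\delta_M)|+\rangle.
\]
We say that $L$ \emph{matches} $T_h$ if $Z_{\lambda/\mu}=\langle\mu|T_h|\lambda\rangle$ for all $M,\lambda,\mu$. The matching equations in \cite{Hardt} include a factor $a^{M+1}b^{\ell(\lambda)}$, which is removed by dividing $L_k(\epsilon,\delta)$ by $ab^\epsilon$.

We use the following terms.
\begin{itemize}
\item $L$ is \emph{periodic} if $L_{k+n}=L_k$.
\item Periodic rows $L,L'$ are \emph{gauge equivalent} if there are invertible maps $\phi_k=\phi_{k+n}$ with $\phi_kL_k(\epsilon,\delta)=L'_k(\epsilon,\delta)\phi_{k+1}$, $\phi_k|+\rangle=|+\rangle$, and $\langle+|\phi_0=\langle+|$.
\item The \emph{stack} of $L$ on top of $L'$ is the row $(L*L')_k(\epsilon,\delta)=\sum_\eta L_k(\eta,\delta)\otimes L'_k(\epsilon,\eta)$. If $L$ and $L'$ match $T_h$ and $T_{h'}$, then $L*L'$ matches $T_{hh'}$.
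\item $L$ is a \emph{path row} if each spin $s$ has a number of paths $|s|\in\Z_{\ge0}$ with the following properties. First, $|s|=0$ exactly when $s=+$. Second, every vertex of nonzero weight satisfies $|s|+\epsilon=|s'|+\delta$. Third, the two vertices with $s=s'=+$ and $\epsilon=\delta$ have weight $1$.
\end{itemize}
The six-vertex model, with or without charge, is a path row once $\vx{a_1}=\vx{b_1}=1$.

\subsection{The row attached to a Hamiltonian}

Fix a symbol $h$ and an integer $k$. For a finite set $\lambda\subset[k,\infty)$, there is a unique finite expansion
\[
\gamma_h(u_\lambda)=\sum_{\mu\subset[k,\infty)}u_\mu\,b^k_{\lambda/\mu},\hspace{20pt} b^k_{\lambda/\mu}\in\hA_{<k}.
\]
Let $W_k(h)$ be the span of all the $b^k_{\lambda/\mu}$. It records the particles that have moved to the left of column $k$. It contains $1$, it is graded by length, and $W_{k+n}(h)=\gamma_w(W_k(h))$.

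Define $L^h_k(\epsilon,\delta):\hA_{<k+1}\to\hA_{<k}$ by
\begin{equation}\label{canonical}
b\,\gamma_h(u_k)^\epsilon=\sum_{\delta=0,1}u_k^\delta\cdot L^h_k(\epsilon,\delta)b.
\end{equation}
Multiplying out $\gamma_h(u_\lambda)$ one factor at a time gives
\begin{equation}\label{b-product}
b^k_{\lambda/\mu}=L^h_k(\epsilon_k,\delta_k)\cdots L^h_M(\epsilon_M,\delta_M)1,\hspace{20pt}\lambda,\mu\subset[k,M].
\end{equation}
Hence $L^h_k(\epsilon,\delta)$ maps $W_{k+1}(h)$ to $W_k(h)$. The following theorem is proved in Section \ref{proof-section}.

\begin{theorem}\label{dimension-theorem}
If $h$ is not rational, then $W_k(h)$ is infinite dimensional. If $h$ is rational, then $\dim W_k(h)=D(h)$. The minimum that defines $D(h)$ is attained by repeatedly removing a pair $(x_i,y_j)$ for which $\kappa(x_i,y_j)$ is least.
\end{theorem}

For rational $h$, choose bases of the $W_k(h)$ that are compatible with $\gamma_w$ and consist of $|+\rangle=1$ and elements with no constant term. Then $L^h$ is a periodic row with $D(h)$ spins. It matches $T_h$ by (\ref{b-product}), since the constant term of $b^0_{\lambda/\mu}$ is $\langle\mu|T_h|\lambda\rangle$.

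\begin{proposition}\label{hankel-prop}
Suppose that a row $L$ with spin set $\Sigma$ matches $T_h$. Then $\dim W_k(h)\le|\Sigma|$ for all $k\ge0$. If $L$ is periodic and equality holds for all $k$, then $L$ is gauge equivalent to $L^h$.
\end{proposition}

\begin{proof}
For $M\ge k-1$ and $\lambda,\mu\subset[k,M]$, let $X^k_{\lambda/\mu}=L_k(\epsilon_k,\delta_k)\cdots L_M(\epsilon_M,\delta_M)|+\rangle$, where we suppress $M$. For $\nu\subset[0,k-1]$, the coefficient of $u_\nu$ in $b^k_{\lambda/\mu}$ is $\langle\mu\cup\nu|T_h|\lambda\rangle$. Since $L$ matches $T_h$, this is the value at $X^k_{\lambda/\mu}$ of a linear functional that depends only on $\nu$ and $k$. Now shift every index by $mn$. We find that a linear relation among the vectors $X^{k+mn}_{(\lambda+mn)/(\mu+mn)}$ also holds among the $b^k_{\lambda/\mu}$, once all terms with an index below $-mn$ are discarded.

A finite independent family of the $b^k_{\lambda/\mu}$ stays independent after this truncation when $m$ is large. This proves the inequality.

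If $L$ is periodic, the shifted vectors do not depend on $m$. So $X^k_{\lambda/\mu}\mapsto b^k_{\lambda/\mu}$ defines a linear map $\phi_k$ from a subspace of $\C^\Sigma$ onto $W_k(h)$. When the dimensions agree, $\phi_k$ is an isomorphism on all of $\C^\Sigma$, and (\ref{b-product}) shows that the $\phi_k$ form a gauge equivalence.
\end{proof}

Stacking rows corresponds to multiplication in $\hA$.

\begin{lemma}\label{stack-lemma}
Let $\pi_h(b\otimes b')=b\,\gamma_h(b')$. Then $L^{hh'}_k(\epsilon,\delta)\circ\pi_h=\pi_h\circ(L^h*L^{h'})_k(\epsilon,\delta)$, and
\[
W_k(hh')\subset\pi_h\big(W_k(h)\otimes W_k(h')\big).
\]
\end{lemma}

\begin{proof}
Applying (\ref{canonical}) twice,
\begin{align*}
b\,\gamma_h(b')\,\gamma_{hh'}(u_k)^\epsilon&=b\,\gamma_h\big(b'\gamma_{h'}(u_k)^\epsilon\big)=\sum_\eta b\,\gamma_h(u_k)^\eta\,\gamma_h\big(L_k^{h'}(\epsilon,\eta)b'\big)\\
&=\sum_{\eta,\delta}u_k^\delta\cdot\pi_h\big(L^h_k(\eta,\delta)b\otimes L_k^{h'}(\epsilon,\eta)b'\big).
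\end{align*}
The inclusion follows from (\ref{b-product}), since $\pi_h(1\otimes1)=1$.
\end{proof}

\section{Proof of Theorem \ref{dimension-theorem}}\label{proof-section}

Subtracting $k$ from every index only changes the twist, so we may assume that $k=0$.

Write $h=\sum_jh_jz^j$. Then $b^0_{\{mn\}/\emptyset}=\sum_{j\ge1}h_{m+j}u_{-jn}$. A linear relation among these elements is a linear recurrence for the $h_j$. So $W_0(h)$ can be finite dimensional only if $h$ is rational. From now on, $h$ is given by (\ref{symbol}), that is,
\[
h=P/Q,\hspace{20pt} P=\prod_i(w-y_i),\hspace{20pt} Q=\prod_i(w-x_i).
\]

\subsection{Evaluating wedges}

Let $V$ be the span of $u_0,\ldots,u_{n-1}$, and let $U=\C[w]V$ be the span of all $u_k$ with $k\ge0$. Products of subspaces are taken in $A$. Set
\[
B=A_{\ge0}=\bigoplus_jU^j,\hspace{20pt} U_a=(w-a)U,\hspace{20pt} B_a=\gamma_{w-a}(B)\hspace{20pt}(a\in\C).
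\]
Thus $B_a$ is the subalgebra generated by $U_a$. The space $V^j$ has basis $u_S$, where $S\subset[0,n-1]$ and $|S|=j$. Write $V^{\le\kappa}=\bigoplus_{j\le\kappa}V^j$, and define $U^{\le\kappa}$ similarly. Then $\dim V^{\le\kappa}=D_\kappa$.

The next identity is the source of the powers of $v$ in the definition of $D(h)$.

\begin{lemma}\label{exchange-lemma}
For all $a\in\C$, we have $U_a\,U=U\,U_{va}$.
\end{lemma}

\begin{proof}
Let $0\le l<m<n$, $g=g(l,m)$, and $0\le c<n$. The relations of $A$ give
\begin{align*}
u_c\cdot(w-va)u_c&=-\big((w-a)u_c\big)u_c,\\
u_m\cdot(w-va)u_l&=vg^{-1}\big((w-a)u_l\big)u_m,\\
u_l\cdot(w-va)u_m&=g\big((w-a)u_m\big)u_l+(v-1)\big((w-a)u_l\big)u_m.
\end{align*}
Since $v$ and $g$ are nonzero, $V\cdot(w-va)V=\big((w-a)V\big)\cdot V$.

We show by induction on $j$ that $U\cdot w^j(w-va)V\subset U_aU$. The case $j=0$ holds because $U=V+U_a$. For the inductive step, note that $U_aU$ is stable under $J_{-1}$, and that
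\[
\xi\cdot w\eta=J_{-1}(\xi\eta)-(w\xi)\eta\hspace{20pt}\text{for all }\xi,\eta\in U.
\]
Hence $UU_{va}\subset U_aU$. The same argument with the two factors exchanged gives the reverse inclusion.
\end{proof}

\begin{lemma}\label{evaluation-lemma}
Let $j\ge1$, $a\in\C$, and $I=U_aU^{j-1}$. Then $I=U^{j-1}U_{v^{j-1}a}$ and $U^j=V^j+I$. Moreover, for nonzero $f\in\C[w]$ and $b\in U^j$,
\[
\gamma_f(b)\equiv f(a)f(va)\cdots f(v^{j-1}a)\,b\mod I.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{exchange-lemma}, $I=U^iU_{v^ia}U^{j-1-i}$ for $0\le i<j$. So modulo $I$ we may set $w=v^ia$ in the $(i+1)$st factor of a product of $j$ elements of $U$.
\end{proof}

\begin{lemma}\label{factor-lemma}
For all $a\in\C$, the map $B\otimes V^{\le n}\to B$ given by $b\otimes u_S\mapsto\gamma_{w-a}(b)\,u_S$ is a bijection that preserves length.
\end{lemma}

\begin{proof}
The element $\gamma_{w-a}(u_\lambda)u_S$ equals $u_{(\lambda+n)\cup S}$ plus terms of the same length and lower degree.
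\end{proof}

\begin{lemma}\label{bimodule-lemma}
If $\kappa=\kappa(x,y)$, then $U^{\le\kappa}B_y=B_xU^{\le\kappa}=B_xV^{\le\kappa}$.
\end{lemma}

\begin{proof}
Lemma \ref{evaluation-lemma} gives $U_xU^\kappa=U^\kappa U_y$. Indeed, if $\kappa<n$ then $y=v^\kappa x$. If $\kappa=n$, then both sides equal $U^{n+1}$ because $V^{n+1}=0$.

It follows that $U^{\le\kappa}B_y$ is stable under left multiplication by $U_x$, and that $B_xU^{\le\kappa}$ is stable under right multiplication by $U_y$. Both spaces contain $U^{\le\kappa}$, so each contains the other. Finally, $U^{\le\kappa}\subset B_xV^{\le\kappa}$ by Lemma \ref{factor-lemma}.
\end{proof}

\subsection{The upper bound}

First let $h=(w-y)/(w-x)$ and $\kappa=\kappa(x,y)$. By Lemma \ref{bimodule-lemma}, $B_y\subset B_xV^{\le\kappa}$. Applying $\gamma_{w-x}^{-1}$ gives $\gamma_h(B)\subset B\cdot\gamma_{w-x}^{-1}(V^{\le\kappa})$. The last factor lies in $\hA_{<0}$, since $(w-x)^{-1}\in z\C[[z]]$. Therefore
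\begin{equation}\label{one-row}
W_0(h)\subset\gamma_{w-x}^{-1}(V^{\le\kappa}).
\end{equation}
For general $h=P/Q$, use Lemma \ref{stack-lemma} and induct on $N$, with any pairing of the $x_i$ and the $y_j$. This gives
\begin{equation}\label{upper}
\dim W_0(h)\le D(h),\hspace{20pt}\gamma_Q(W_0(h))\subset B.
\end{equation}
For the second statement, write $Q=(w-x)Q'$ and note that
\[
\gamma_Q\big(b\,\gamma_{(w-y)/(w-x)}(b')\big)=\gamma_{Q'}(\gamma_{w-x}b)\cdot\gamma_{w-y}(\gamma_{Q'}b').
\]

\subsection{The lower bound}

Let $I_Q$ be the right ideal $(QU)B$ of $B$, and let $r(P,Q)$ be the dimension of the image of $\gamma_P(B)$ in $B/I_Q$. By (\ref{upper}),
\[
\gamma_P(u_\lambda)=\sum_\mu\gamma_Q(u_\mu)\,\gamma_Q(b^0_{\lambda/\mu})\equiv\gamma_Q(b^0_{\lambda/\emptyset})\mod I_Q.
\]
Hence $r(P,Q)\le\dim W_0(h)$.

\begin{proposition}\label{induction-prop}
Choose a root $x$ of $Q$ and a root $y$ of $P$ so that $\kappa=\kappa(x,y)$ is least. Write $Q=(w-x)Q'$ and $P=(w-y)P'$. Then $r(P,Q)\ge D_\kappa\cdot r(P',Q')$.
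\end{proposition}

\begin{proof}
The choice of $x$ and $y$ gives
\begin{equation}\label{nonvanishing}
Q(v^{-i}y)\ne0\quad\text{and}\quad P'(v^ix)\ne0\hspace{20pt}\text{for }0\le i<\kappa.
\end{equation}

Let $Y=B_y+I_Q$. This space contains $1$ and is stable under right multiplication by $B_y$. We show by induction that $U^j\subset Y$ for $j\le\kappa$. If $1\le j\le\kappa$ and $b\in U^j$, then Lemma \ref{evaluation-lemma} with $a=v^{1-j}y$ gives
\[
\gamma_Q(b)\equiv Q(y)Q(v^{-1}y)\cdots Q(v^{1-j}y)\,b\mod U^{j-1}U_y.
\]
The left side lies in $I_Q$, the scalar is nonzero by (\ref{nonvanishing}), and $U^{j-1}U_y\subset Y$ by induction. So $b\in Y$.

By Lemma \ref{bimodule-lemma}, it follows that $B_xV^{\le\kappa}=U^{\le\kappa}B_y\subset Y$. Now apply $\gamma_{P'}$, which maps $I_Q$ into itself:
\begin{equation}\label{many-elements}
\gamma_{w-x}\big(\gamma_{P'}(B)\big)\cdot\gamma_{P'}(V^{\le\kappa})\subset\gamma_P(B)+I_Q.
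\end{equation}

It remains to find enough elements on the left side that are independent modulo $I_Q$. Identify $B$ with $B\otimes V^{\le n}$ by Lemma \ref{factor-lemma} with $a=x$. Since
\[
I_Q=(QU)B_xV^{\le n}=\gamma_{w-x}(I_{Q'})V^{\le n},
\]
this identifies $B/I_Q$ with $(B/I_{Q'})\otimes V^{\le n}$. If $|S|=j\le\kappa$, then by Lemmas \ref{evaluation-lemma} and \ref{factor-lemma},
\[
\gamma_{P'}(u_S)\in c_ju_S+B_xV^{\le j-1},\hspace{20pt} c_j=P'(x)P'(vx)\cdots P'(v^{j-1}x)\ne0.
\]
So $\gamma_{w-x}(b)\gamma_{P'}(u_S)$ corresponds to $c_j\,b\otimes u_S$ plus an element of $B\otimes V^{\le j-1}$. Let $b$ run over $r(P',Q')$ elements of $\gamma_{P'}(B)$ that are independent modulo $I_{Q'}$, and let $S$ run over the sets with $|S|\le\kappa$. By triangularity in $|S|$, the resulting $D_\kappa\cdot r(P',Q')$ elements are independent modulo $I_Q$. The result follows from (\ref{many-elements}).
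\end{proof}

Since $r(1,1)=1$, induction shows that $\dim W_0(h)$ is at least the product of the $D_\kappa$ over the greedy pairing. That product is at least $D(h)$. Together with (\ref{upper}), this completes the proof of Theorem \ref{dimension-theorem}.

\section{Charged models and supersymmetric LLT polynomials}\label{LLT-section}

\subsection{The Boltzmann weights}

Let $x\ne y$ and $\kappa=\kappa(x,y)$. We define a path row $\mathfrak{S}(x|y)$ whose spins are the subsets of $\Z/n\Z$ with at most $\kappa$ elements. Think of the elements as colored paths, so that $+$ is the empty set. A vertical path in column $k$ has color $k\bmod n$. The set $C$ of horizontal paths of the other colors passes through column $k$ unchanged. The color $k$ forms one of the usual six vertices, with the weights in Table \ref{weights-table}.

\begin{table}[h]
\centering
\begin{tabular}{ccccccc}
\toprule
&$\vx{a_1}$&$\vx{a_2}$&$\vx{b_1}$&$\vx{b_2}$&$\vx{c_1}$&$\vx{c_2}$\\
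\midrule
color $k$ on&no edge&all edges&bottom, top&right, left&bottom, left&right, top\\[2pt]
weight&$1$&$-y$&$G_C$&$xG'_C$&$v^{|C|}x-y$&$1$\\
\bottomrule
\end{tabular}
\medskip
\caption{The weights of $\mathfrak{S}(x|y)$ in column $k$. Here $G_C=\prod_{p\in C}g(p,k)$ and $G'_C=\prod_{p\in C}g(k,p)$.}
\label{weights-table}
\end{table}

\begin{proposition}\label{weights-prop}
Let $h$ be given by (\ref{symbol}), indexed so that the pairs $(x_i,y_i)$ attain $D(h)$. In suitable bases that are homogeneous in length, $L^h$ is the stack $\mathfrak{S}(x_1|y_1)*\cdots*\mathfrak{S}(x_N|y_N)$, and length is the number of paths.
\end{proposition}

\begin{proof}
First let $N=1$. Put $\xi_k=(1-xz)^{-1}u_k$. The $\xi_k$ satisfy the same relations as the $u_k$, and
\[
u_k=\xi_k-x\xi_{k-n},\hspace{20pt}\gamma_h(u_k)=\xi_k-y\xi_{k-n}.
\]
By (\ref{one-row}) and Theorem \ref{dimension-theorem}, $W_k(h)$ has the basis $\xi_S$, where $S\subset[k-n,k-1]$ and $|S|\le\kappa$. For $C\subset[k-n+1,k-1]$, we have $\xi_C\xi_k=G_C\xi_k\xi_C$, $\xi_{k-n}\xi_C=G'_C\xi_C\xi_{k-n}$, and $G_CG'_C=v^{|C|}$. Therefore
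\begin{align*}
\xi_k\xi_C&=u_k\xi_C+xG'_C\,\xi_C\xi_{k-n},\\
\xi_C\,\gamma_h(u_k)&=G_C\,u_k\xi_C+(v^{|C|}x-y)\,\xi_C\xi_{k-n},\\
\xi_k\xi_C\,\gamma_h(u_k)&=-y\,u_k\xi_C\xi_{k-n}.
\end{align*}
Comparing with (\ref{canonical}) gives Table \ref{weights-table}.

For general $N$, iterating Lemma \ref{stack-lemma} gives a length-preserving intertwining map from the spin space of the stack to $\hA_{<k}$. Its image contains $W_k(h)$. The spin space and $W_k(h)$ both have dimension $D(h)$, so the map is an isomorphism onto $W_k(h)$.
\end{proof}

This completes the proof of Theorem \ref{main-classification}. From now on we use these bases, so that $L^h$ is a path row. If the twist is shift invariant, label a color $p$ on the right edge of column $k$ by its \emph{charge} $p-k$. The weights then do not depend on the column.

\subsection{The rows with the fewest spins}

\begin{corollary}\label{charged-corollary}
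Let $h\ne1$. A row with at most $n+1$ spins can match $T_h$ if and only if $h=(1-yz)/(1-xz)$, where $n=1$ or $y=vx$. Every periodic row of this kind is gauge equivalent to $\mathfrak{S}(x|y)$.
\end{corollary}

\begin{proof}
For $\kappa\ge1$ we have $D_\kappa\ge n+1$, with equality only when $\kappa=1$. So $D(h)\le n+1$ exactly when $N=1$ and $\kappa(x_1,y_1)=1$. Now apply Theorem \ref{main-classification}.
\end{proof}

For $n=1$, Table \ref{weights-table} is the general free fermionic six-vertex model, normalized so that $\vx{a_1}=\vx{b_1}=\vx{c_2}=1$. Now let $n>1$ and $y=vx$, and take a shift invariant twist $g(l,m)=g(l-m)$. In the notation of \cite{Hardt}, the row $\mathfrak{S}(x|vx)$ is the charged model with
\[
\vx{a_1}=\vx{b_1}=\vx{c_2}=1,\quad\vx{c_1}=(1-v)x,\quad\vx{a_2}(0)=-vx,\quad\vx{b_2}(0)=x,
\]
and with $\vx{a_2}(a)=g(a)$ and $\vx{b_2}(a)=1$ for $a\ne0$. These weights satisfy the generalized free fermion condition. For a charged model, the maps $\phi_k$ in Proposition \ref{hankel-prop} are diagonal, because $\lambda$ and $\mu$ determine the charge on each horizontal edge. Diagonal gauge transformations preserve the condition, so we recover the criteria of \cite[Theorems 1.1(a) and 1.4(a)]{Hardt}.

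By \cite[Theorem 5.8]{BBBG-vertex}, if $h$ is given by (\ref{symbol}), then $\langle\mu+\rho|T_h|\lambda+\rho\rangle$ is the supersymmetric LLT polynomial $\mathcal{G}_{\lambda/\mu}[\boldsymbol{x}|\boldsymbol{y}]$. Here $\rho$ is the staircase partition, and our variables are the $n$th powers of the variables used there. Since $\kappa(x,0)=n$ for $x\ne0$, Theorem \ref{main-classification} gives the following.

\begin{corollary}
The partition functions of rows that match a Hamiltonian are exactly the supersymmetric LLT polynomials, evaluated at finitely many complex numbers. A model for the ordinary skew LLT polynomials at $N$ nonzero numbers needs $2^{nN}$ horizontal spins, and this many suffice.
\end{corollary}

\begin{remark}
Fix a Fock space with $n>1$. By Corollary \ref{charged-corollary}, stacks of charged six-vertex rows that match Hamiltonians give only the specializations $\boldsymbol{y}=v\boldsymbol{x}$. So the statement in \cite[Theorem 1.4(b)]{Hardt} that all nonzero parameters occur does not hold for fixed $q$. The rows $\mathfrak{S}(x|y)$ supply the remaining values.
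\end{remark}

\section{Solvability}\label{solvability-section}

An \emph{$R$-matrix} for two rows $L,L'$ is a family of linear maps $R_k:\C^\Sigma\otimes\C^{\Sigma'}\to\C^{\Sigma'}\otimes\C^\Sigma$ satisfying the Yang-Baxter equation
\begin{equation}\label{YBE}
R_k\,(L*L')_k(\epsilon,\delta)=(L'*L)_k(\epsilon,\delta)\,R_{k+1}\hspace{20pt}\text{for all }k,\epsilon,\delta.
\end{equation}
For path rows, we call it \emph{nondegenerate} if each $R_k$ is invertible and preserves the number of paths.

\subsection{From Hamiltonians to the Yang-Baxter equation}

\begin{theorem}\label{YBE-theorem}
Let $h$ and $h'$ be rational symbols.
\begin{enumerate}
\item[(a)] If $D(hh')=D(h)D(h')$, then $R_k=\pi_{h'}^{-1}\pi_h$ is a nondegenerate periodic $R$-matrix for $L^h$ and $L^{h'}$.
\item[(b)] In every case, $L^h$ and $L^{h'}$ have a periodic $R$-matrix with the $R_k$ not all zero.
\end{enumerate}
If the twist is shift invariant, $R_k$ can be taken to be independent of $k$ in both parts.
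\end{theorem}

By the greedy description of $D$, the hypothesis of (a) holds whenever
\begin{equation}\label{general-position}
\kappa(x_i,y'_j)=\kappa(x'_j,y_i)=n\hspace{20pt}\text{for all }i,j.
\end{equation}
For example, it holds when $h'(z)=h(tz)$, for all but finitely many $t$.

\begin{proof}
(a) By Lemma \ref{stack-lemma} and Theorem \ref{dimension-theorem}, $\pi_h$ is an isomorphism from $W_k(h)\otimes W_k(h')$ onto $W_k(hh')$. Likewise, $\pi_{h'}$ is an isomorphism from $W_k(h')\otimes W_k(h)$ onto the same space. Both maps preserve length and intertwine their stack with $L^{hh'}$. This gives (\ref{YBE}). Both maps commute with the shift by $n$, and in the shift invariant case they commute with the shift by $1$.

(b) Write both rows as stacks, using Proposition \ref{weights-prop}, and list all of their pairs together as $(x_i,y_i)$. Let $\kappa_i=\kappa(x_i,y_i)$. Keep the spin sets fixed and let the pairs vary independently. If $\kappa_i<n$, the $i$th pair varies in the line $y=v^{\kappa_i}x$. If $\kappa_i=n$, it varies in $\C^2$. The weights are polynomial functions on the resulting vector space.

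Outside finitely many hyperplanes, we have $\kappa(x_i,y_i)=\kappa_i$ and $\kappa(x_i,y_j)=n$ for $i\ne j$, so part (a) applies. For periodic $R_k$, or for constant $R_k$ in the shift invariant case, (\ref{YBE}) is a finite homogeneous linear system. Having a nonzero solution is a closed condition on its coefficients. So there is a nonzero solution at every point, including the original one.
\end{proof}

\subsection{From the Yang-Baxter equation to Hamiltonians}

For a path row, $Z_{\lambda/\mu}$ does not depend on $M$, and it vanishes unless $\mu_1\le\lambda_1$. So it defines a \emph{transfer matrix} $T$ on $\F$ by $\langle\mu|T|\lambda\rangle=Z_{\lambda/\mu}$.

\begin{theorem}\label{converse-theorem}
Suppose that $v\ne1$ or $n=1$. Let $L$ be a path row, not necessarily periodic, with transfer matrix $T$. The following are equivalent.
\begin{enumerate}
\item[(a)] $L$ matches a Hamiltonian.
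\item[(b)] For some $x\ne y$, some path row with transfer matrix $T$ has a nondegenerate $R$-matrix with $\mathfrak{S}(x|y)$.
\item[(c)] $T$ commutes with some Hamiltonian that has $s_1\ne0$.
\end{enumerate}
If these conditions hold and $v\ne1$, then (b) holds with $y=vx$ for all but finitely many $x$.
\end{theorem}

The proof rests on a description of certain derivations of $A$.

\begin{lemma}\label{derivation-lemma}
Suppose that $v\ne1$ or $n=1$. Let $d\ge1$, and let $\partial$ be a derivation of $A$ with $\partial u_m=c_mu_{m-d}$, where $c_{m+n}=c_m$. If $n\nmid d$, then $\partial=0$. If $n\mid d$, then $\partial$ is a multiple of $J_{d/n}$.
\end{lemma}

\begin{proof}
The case $n=1$ is immediate, so assume that $v\ne1$.

First suppose that $n\mid d$, and fix $m$. After subtracting $c_mJ_{d/n}$, we may assume that $c_m=0$. Let $0<m-l<n$, and apply $\partial$ to $u_lu_m=g(l,m)u_mu_l$. This gives
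\[
c_l\big(u_{l-d}u_m-g(l,m)u_mu_{l-d}\big)=0.
\]
By (\ref{wedge}), the coefficient of the basis element $u_lu_{m-d}$ on the left is $(v-1)c_l$. Hence $c_l=0$ for all $l$.

Now suppose that $n\nmid d$ and $c_m\ne0$. Put $l=m-d$. Applying $\partial$ to $u_m^2=0$ gives $u_lu_m=-u_mu_l$. If $d>n$, this contradicts (\ref{wedge}), because the term $(v-1)u_{m-i}u_{l+i}$ is present. So $d<n$ and $g(l,m)=-1$. Apply $\partial$ to $u_mu_{l+n}=g(m,l)u_{l+n}u_m$:
\[
c_mu_lu_{l+n}+c_lu_mu_{l+n-d}=g(m,l)\big(c_lu_{l+n-d}u_m+c_mu_{l+n}u_l\big).
\]
The indices $m$ and $l+n-d$ differ by less than $n$. So the terms with $c_l$ are zero or multiples of a basis element that contains $u_m$. Comparing the coefficients of $u_{l+n}u_l$ gives $g(m,l)=-1$. Then $v=g(l,m)g(m,l)=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse-theorem}]
Assume (a), say $T=T_h$. Then $h$ is rational by Theorem \ref{main-classification}. Fix $c\ne0,1$. For all but finitely many $x$, the symbols $h$ and $(1-cxz)/(1-xz)$ satisfy (\ref{general-position}). Theorem \ref{YBE-theorem}(a) then gives (b), using the path row $L^h$. Taking $c=v$ gives the last statement.

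Assume (b). A nondegenerate $R_k$ multiplies both $|{+}{+}\rangle$ and $\langle{+}{+}|$ by a scalar $r_k\ne0$. Let $T'$ be the transfer matrix of $\mathfrak{S}(x|y)$. Applying (\ref{YBE}) in columns $0,\ldots,M$ gives $r_0\langle\mu|TT'|\lambda\rangle=r_{M+1}\langle\mu|T'T|\lambda\rangle$. The case $\lambda=\mu=\emptyset$ shows that $r_0=r_{M+1}$. Since $T'$ is a Hamiltonian with $s_1=x-y$, this proves (c).

Assume (c). In any state, the sum of $|s|$ over the horizontal edges is $|\lambda|-|\mu|$. So $T=\sum_{d\ge0}T^{(d)}$, where $T^{(d)}$ lowers degree by $d$ and $T^{(0)}=1$. Write $T^{(e)}|\{m\}\rangle=t_{m,e}|\{m-e\}\rangle$ for $m\ge e$. We claim that
\begin{equation}\label{cluster}
T^{(d)}u_m|\lambda\rangle=\sum_{e=0}^dt_{m,e}\,u_{m-e}\,T^{(d-e)}|\lambda\rangle\hspace{20pt}\text{if }m>\lambda_1+d,
\end{equation}
where $\lambda_1=-1$ if $\lambda$ is empty. Indeed, if the edge just to the right of column $\lambda_1$ carried a path, then so would all $m-\lambda_1>d$ edges between columns $\lambda_1$ and $m$. Hence this edge has spin $+$, and the partition function factors there. Every $T_h$ also satisfies (\ref{cluster}), with its own coefficients $t_{m,e}$, because $\gamma_h$ is an automorphism.

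We now construct $h$ one degree at a time. Let $d\ge1$, and suppose that $T^{(e)}=T_h^{(e)}$ for all $e<d$. Put $K=T^{(d)}-T_h^{(d)}$. The operator $T-T_h$ commutes with the Hamiltonian $1+s_1J_1+\cdots$ in (c). The part of the commutator that lowers degree by $d+n$ is $s_1[K,J_1]$, so $[K,J_1]=0$.

Write $K|\{m\}\rangle=c_m|\{m-d\}\rangle$ for $m\ge d$. Since $K$ commutes with $J_1$, we have $c_{m+n}=c_m$. Extend $c_m$ periodically to $\Z$, and consider the operators
\[
\Theta_m=[K,u_m]-c_mu_{m-d}\hspace{20pt}(m\in\Z)
\]
on $\F$. Subtract the equations (\ref{cluster}) for $T$ and $T_h$. The terms with $0<e<d$ cancel, so each vector of $\F$ is killed by $\Theta_m$ for all large $m$. On the other hand, $[J_1,\Theta_m]=\Theta_{m-n}$, and so for all $p$,
\[
\Theta_m|\lambda\rangle=\sum_{j=0}^p(-1)^j\binom pjJ_1^{p-j}\,\Theta_{m+pn}\,J_1^j|\lambda\rangle.
\]
Only finitely many of the vectors $J_1^j|\lambda\rangle$ are nonzero, so the right side vanishes for large $p$. Thus $[K,u_m]=c_mu_{m-d}$ for all $m$.

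Let $\partial$ be the derivation of the free algebra on the $u_m$ with $\partial u_m=c_mu_{m-d}$. If $r$ is a defining relation of $A$, then $\partial r$ acts on $\F$ as $[K,r]=0$. When the indices of $r$ are large, $\partial r$ lies in $A_{\ge0}$, and applying it to $|\emptyset\rangle$ shows that it is zero in $A$. By periodicity this holds for every $r$. So $\partial$ is a derivation of $A$, and Lemma \ref{derivation-lemma} applies.

Since $K|\emptyset\rangle=0$, either $K=0$, or $n\mid d$ and $K=cJ_{d/n}$ for some $c$. In the second case, add $c$ to the parameter $s_{d/n}$ of $h$. Now $T^{(e)}=T_h^{(e)}$ for all $e\le d$. Starting from $h=1$, this process changes each $s_k$ at most once. It therefore produces a symbol $h$ with $T=T_h$, which proves (a).
\end{proof}

\begin{remark}\label{sharp-remark}
The hypothesis on $v$ is needed. If $n>1$, $v=1$, and $g=-1$, then $A$ is an exterior algebra. Every free fermionic six-vertex row then commutes with all the $T_h$, but such a row can move a particle by one step, which no $T_h$ does. A reference row is also needed. For $n=1$, Baxter's solvable six-vertex families away from the free fermion point match no Hamiltonian, by Corollary \ref{charged-corollary}.
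\end{remark}

\section{Column Parameters}\label{column-section}

Let $\alpha_0,\alpha_1,\ldots\in\C$, and let $\beta_0,\beta_1,\ldots$ be formal variables. An identity of power series can be checked after truncation. So we compute over a finite dimensional local $\C$-algebra $\mathcal{O}$ in which the $\beta_m$ are nilpotent, and we extend scalars to $\mathcal{O}$ without changing notation. Then $\gamma_f$ is defined for every unit $f$ of $\mathcal{O}((z))$. A map of free $\mathcal{O}$-modules is bijective if it is bijective modulo the maximal ideal.

Following the shifted powers in \cite{BHS}, set
\[
\tilde u_{mn+c}=\frac1{1-\beta_mw}\prod_{j=0}^{m-1}\frac{w-\alpha_j}{1-\beta_jw}\cdot u_c,\hspace{20pt} m\ge0,\quad0\le c<n.
\]
Let $\tilde u_\lambda=\tilde u_{\lambda_1}\cdots\tilde u_{\lambda_\ell}\in B$. When $\beta=0$, this is $u_\lambda$ plus terms of lower degree. So the $\tilde u_\lambda$ form a basis of $B$, and the $\tilde u_\lambda|\emptyset\rangle$ form a basis of $\F$. Let $\langle\mu|T_h|\lambda\rangle_{\alpha,\beta}\in\C[[\beta]]$ be the matrix coefficients of $T_h$ in this basis.

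A \emph{block row} is defined in the same way as a row, except that its vertical spins are the subsets of $[0,n-1]$. Its weights may lie in any field containing $\C[[\beta]]$. The boundaries $\lambda$ and $\mu$ give block $m$ the spins $E_m=\{c: mn+c\in\lambda\}$ and $E'_m=\{c: mn+c\in\mu\}$.

For a single pair $(\alpha,\beta)$, define operators $L^h_{\alpha,\beta}(E,E')$ on $\hA_{<0}$ by
\begin{equation}\label{block}
\gamma_{w-\alpha}(b)\,\gamma_h(u_E)=\sum_{E'\subset[0,n-1]}u_{E'}\,\gamma_{1-\beta w}\big(L^h_{\alpha,\beta}(E,E')b\big).
\end{equation}
The left side lies in $\hA_{<n}$. Every element of $\hA_{<n}$ has a unique expansion as on the right, since this is true when $\beta=0$. So the operators are well defined.

\begin{theorem}\label{column-theorem}
\leavevmode
\begin{enumerate}
\item[(a)] The operators $L^h_{\alpha,\beta}(E,E')$ preserve $W_0(h)$. If $h$ is rational, the block row with weights $L^h_{\alpha_m,\beta_m}$ in block $m$ has $D(h)$ spins and partition function $\langle\mu|T_h|\lambda\rangle_{\alpha,\beta}$.
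\item[(b)] If any block row has these partition functions, then $h$ is rational and the row has at least $D(h)$ spins.
\item[(c)] If $D(hh')=D(h)D(h')$, then the map $R_0$ of Theorem \ref{YBE-theorem}(a) solves the Yang-Baxter equation for $L^h_{\alpha,\beta}$ and $L^{h'}_{\alpha,\beta}$, for all $\alpha$ and $\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $p=(1-\beta_0w)^{-1}$ and $t=(w-\alpha_0)p$. Then $\tilde u_\lambda=\gamma_t(\tilde u')\,\gamma_p(u_{E_0})$, where $\tilde u'$ is the basis element obtained by deleting block $0$ and its parameters. Applying $\gamma_p$ to (\ref{block}) gives
\[
\gamma_t(b)\cdot\gamma_h\gamma_p(u_{E_0})=\sum_{E'_0}\gamma_p(u_{E'_0})\cdot L^h_{\alpha_0,\beta_0}(E_0,E'_0)b.
\]
By induction on the number of blocks,
\begin{equation}\label{block-product}
\gamma_h(\tilde u_\lambda)=\sum_\mu\tilde u_\mu\cdot L^h_{\alpha_0,\beta_0}(E_0,E'_0)\cdots L^h_{\alpha_M,\beta_M}(E_M,E'_M)1.
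\end{equation}
We have $\gamma_h(B)\subset B\cdot W_0(h)$, and the $\tilde u_\mu$ form a basis of $B$. So the coefficient of each $\tilde u_\mu$ in (\ref{block-product}) lies in $W_0(h)$.

Now take $\alpha_m=\beta_m=0$ for $m\ge1$. By (\ref{block-product}) with all parameters zero, the products over blocks $1,\ldots,M$ applied to $1$ are the elements $b^0_{\lambda/\mu}$, and these span $W_0(h)$. Hence $L^h_{\alpha_0,\beta_0}(E_0,E'_0)$ preserves $W_0(h)$. For general parameters, the constant term of the coefficient of $\tilde u_\mu$ in (\ref{block-product}) is both the partition function and $\langle\mu|T_h|\lambda\rangle_{\alpha,\beta}$.

(b) Let the block row have spin set $\Sigma$, and fix $m$. Arrange the coefficients $\langle\mu|T_h|\lambda\rangle_{\alpha,\beta}$ in a matrix. Its rows are indexed by the parts of $\lambda$ and $\mu$ below $mn$, and its columns are indexed by the remaining parts. This matrix factors through $\C^\Sigma$ after extending scalars, so its rank is at most $|\Sigma|$. The same bound holds at $\beta=0$, because minors that vanish identically still vanish there.

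Set $\beta=0$ and $f=\prod_{j<m}(1-\alpha_jz)$. Multiplication identifies $\F$ with $A_{\ge mn}\otimes\F'$, where $\F'$ is spanned by the $|\nu\rangle$ with $\nu\subset[0,mn-1]$. The deformed basis consists of the vectors $\gamma_f(a)\cdot a'$, where $a$ runs over a basis of $A_{\ge mn}$ and $a'$ runs over a basis of $\F'$. The operator $T_f^{-1}$ commutes with $T_h$, preserves $\F'$, and sends $\gamma_f(a)\cdot a'$ to $a\cdot T_f^{-1}a'$. So our matrix differs from the undeformed one by a change of basis in each tensor factor, and the two matrices have the same rank.

As in the proof of Proposition \ref{hankel-prop}, the undeformed matrix contains the coefficients of the $b^0_{\lambda/\mu}$ truncated at index $-mn$. Letting $m$ grow gives $\dim W_0(h)\le|\Sigma|$. Now apply Theorem \ref{dimension-theorem}.

(c) Applying (\ref{block}) twice,
\begin{align*}
\gamma_{w-\alpha}\big(b\,\gamma_h(b')\big)\,\gamma_{hh'}(u_E)&=\gamma_{w-\alpha}(b)\,\gamma_h\big(\gamma_{w-\alpha}(b')\gamma_{h'}(u_E)\big)\\
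&=\sum_{E',E''}u_{E'}\,\gamma_{1-\beta w}\Big(\pi_h\big(L^h_{\alpha,\beta}(E'',E')b\otimes L^{h'}_{\alpha,\beta}(E,E'')b'\big)\Big).
\end{align*}
So $\pi_h$ intertwines the stack with $L^{hh'}_{\alpha,\beta}$. The same holds for $\pi_{h'}$ and the opposite stack, and $R_0=\pi_{h'}^{-1}\pi_h$.
\end{proof}

For $h=(1-yz)/(1-xz)$, use the basis $\gamma_{w-x}^{-1}(u_S)$ of $W_0(h)$. Then (\ref{block}) becomes
\[
\gamma_{w-\alpha}(u_S)\,\gamma_{w-y}(u_E)=\sum_{E',S'}\operatorname{wt}(S,E;S',E')\cdot\gamma_{w-x}(u_{E'})\,\gamma_{1-\beta w}(u_{S'}).
\]
This is a finite linear system in the algebra generated by $u_0,\ldots,u_{2n-1}$, so the weights are rational in $x,y,\alpha,\beta$. For $n=1$ they are
\[
(\vx{a_1},\vx{a_2},\vx{b_1},\vx{b_2},\vx{c_1},\vx{c_2})=\frac{1}{1-\beta x}\big(1-\beta x,\ \alpha-y,\ 1-\beta y,\ x-\alpha,\ x-y,\ 1-\alpha\beta\big).
\]
Up to normalization and the sign of $y$, these are the weights used in \cite{Naprienko,BHS}. For general $n$, they should be compared with the fused $U_q(\widehat{\mathfrak{sl}}(1|n))$ weights of Aggarwal, Borodin, and Wheeler \cite{ABW}, which also have two row parameters and two column parameters. We expect the two families to agree up to gauge and twist, but we have not proved this and do not use it.

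\begin{thebibliography}{99}

\bibitem{ABW} A.~Aggarwal, A.~Borodin, and M.~Wheeler, \emph{Colored fermionic vertex models and symmetric functions}, arXiv:2101.01605.

\bibitem{BR} J.~Berstel and C.~Reutenauer, \emph{Noncommutative Rational Series with Applications}, Cambridge University Press, 2011.

\bibitem{BBBG-vertex} B.~Brubaker, V.~Buciumas, D.~Bump, and H.~P.~A.~Gustafsson, \emph{Vertex operators, solvable lattice models and metaplectic Whittaker functions}, Comm. Math. Phys. 380 (2020), arXiv:1806.07776.

\bibitem{BBBG-duality} B.~Brubaker, V.~Buciumas, D.~Bump, and H.~P.~A.~Gustafsson, \emph{Iwahori-metaplectic duality}, arXiv:2112.14670.

\bibitem{BS} B.~Brubaker and A.~Schultz, \emph{On Hamiltonians for six-vertex models}, J. Combin. Theory Ser. A 155 (2018).

\bibitem{BHS} D.~Bump, A.~Hardt, and T.~Scrimshaw, \emph{Factorial Fock free fermions}, arXiv:2410.06582.

\bibitem{CGKM} S.~Corteel, A.~Gitlin, D.~Keating, and J.~Meza, \emph{A vertex model for LLT polynomials}, Int. Math. Res. Not. (2022).

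\bibitem{CFYZZ} M.~J.~Curran, C.~Frechette, C.~Yost-Wolff, S.~W.~Zhang, and V.~Zhang, \emph{A lattice model for super LLT polynomials}, arXiv:2110.07597.

\bibitem{GK} A.~Gitlin and D.~Keating, \emph{A vertex model for supersymmetric LLT polynomials}, arXiv preprint, 2021.

\bibitem{Hardt} A.~Hardt, \emph{Lattice models, Hamiltonian operators, and symmetric functions}, arXiv:2109.14597.

\bibitem{KMS} M.~Kashiwara, T.~Miwa, and E.~Stern, \emph{Decomposition of $q$-deformed Fock spaces}, Selecta Math. (N.S.) 1 (1995), arXiv:q-alg/9508006.

\bibitem{Molev} A.~Molev, \emph{Yangians and Classical Lie Algebras}, American Mathematical Society, 2007.

\bibitem{Naprienko} S.~Naprienko, \emph{Free fermionic Schur functions}, arXiv:2301.12110.

\bibitem{Parke} S.~Parke, \emph{Absence of particle production and factorization of the $S$-matrix in $1+1$ dimensional models}, Nuclear Phys. B 174 (1980).

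\bibitem{SSI} M.~Sanatani, N.~Shiraishi, and F.~Ishii, \emph{A simple necessary and sufficient condition for Yang--Baxter integrability}, arXiv:2607.29660.

\bibitem{VWV} B.~Vancraeynest-De Cuiper, W.~Wiesiolek, and F.~Verstraete, \emph{Les Houches lecture notes on tensor networks}, arXiv:2512.24390.

\bibitem{Zhang} H.~Zhang, \emph{Length-two representations of quantum affine superalgebras and Baxter operators}, arXiv:1612.09476.

\bibitem{ZJ} P.~Zinn-Justin, \emph{Six-vertex, loop and tiling models: integrability and combinatorics}, habilitation thesis, arXiv:0901.0665.

\end{thebibliography}

\end{document}
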